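\documentclass[10pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\renewcommand{\L}{\mathrm{L}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\W}{\mathrm{W}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NSE}{\mathrm{(NSE)}}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\dist}{dist}
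\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Id}{Id}

\numberwithin{equation}{section}

\title[Navier--Stokes equations on moving Lipschitz domains]{Maximal regularity and the Navier--Stokes equations on moving Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Stokes equations on bounded, uniformly Lipschitz domains $\Omega_t \subset \IR^3$ that are $\mu$-H\"older continuous in time with respect to the Hausdorff distance. For $3/2 < p < 3$ and $1 < q < \infty$ we prove maximal $\L^q$-regularity in $\L^p$ if $\mu > \max\{1 - \frac{1}{2p}, \frac{3}{2} - \frac{3}{2p}\}$. Below this threshold it fails, even for translates of one domain. The Lipschitz constants may be large, and the domains need not be related by a change of variables. For $\mu > 3/4$ we deduce that the Navier--Stokes equations have a unique local strong solution for initial velocities in the critical space $\L^3$.
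\end{abstract}
\maketitle

\section{Introduction}

\noindent A viscous fluid that fills a prescribed, time-dependent region $\Omega_t \subset \IR^3$ is described by
\begin{align*}
\NSE \quad \left\{
\begin{aligned}
 \partial_t u - \Delta u + (u \cdot \nabla) u + \nabla \pi &= f \quad &&\text{in } \Omega_t ,\ 0 < t < T \\
 \divergence(u) &= 0 &&\text{in } \Omega_t ,\ 0 < t < T \\
 u &= V &&\text{on } \partial \Omega_t ,\ 0 < t < T \\
 u(0) &= a &&\text{in } \Omega_0 .
\end{aligned}
\right.
\end{align*}
The unknowns are the velocity $u$ and the pressure $\pi$. The force $f$, the initial velocity $a$, and a solenoidal field $V$, the velocity at the wall, are given. We are interested in walls that have edges and corners and that change their shape.

Weak solutions go back to Fujita and Sauer~\cite{FS} and are available for very general motions, see Neustupa~\cite{Neustupa}. The theory of strong solutions rests on maximal regularity of the linearized problem. Saal~\cite{Saal1, Saal2} established it for $\C^3$-domains that are moved by volume-preserving diffeomorphisms, see also Farwig, Kozono, and Wegmann~\cite{FKW}. The weakest assumptions we know of are those of Breit~\cite[Sec.~3]{Breit}. There the wall is a graph over a smooth surface, whose height function is continuous in time with values in $\C^1 \cap \W^{2,2}$ and in a Besov space of order larger than $2 - 1/p$. Its time derivative takes values in $\W^{1,r}$ for some $r > 2$. These results give estimates for second derivatives. Their proofs transform the problem to a fixed domain, which requires more than Lipschitz regularity in space as well as differentiability in time.

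On a fixed Lipschitz domain second derivatives are out of reach, but an $\L^p$-theory exists nevertheless. Shen~\cite{Shen12} proved resolvent estimates for $3/2 - \eps < p < 3 + \eps$, and recently for all larger $p$ in the case of solenoidal data~\cite{Shen26}. In the former range, maximal regularity is due to Kunstmann and Weis~\cite{KW}, and Tolksdorf~\cite{Tolksdorf} identified the domain of the square root of the Stokes operator and solved the nonlinear problem in $\L^3$. Takahashi and Watanabe~\cite{TW} treated a rigidly moving Lipschitz obstacle, which is at rest in a suitable frame. To our knowledge, maximal regularity on general Lipschitz domains that deform has been open, even for $p = q = 2$. We prove it here and determine the critical H\"older exponent of the motion.

Fix a class $\cO$ of uniformly bounded and uniformly Lipschitz domains; this and further notation is explained in Section~\ref{Sec: Notation}. Let $d_{\Omega} := \dist(\cdot , \Omega) - \dist(\cdot , \Omega^c)$ and
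\begin{align*}
 h(\Omega , \widetilde \Omega) := \sup_{x \in \IR^3} \lvert d_{\Omega}(x) - d_{\widetilde \Omega}(x) \rvert .
\end{align*}
Up to a factor of two, this is the larger of the Hausdorff distance of the domains and that of their complements. Our only assumption on the motion is that for some $L > 0$ and $0 < \mu \leq 1$
\begin{align}
\label{Eq: Motion}
 \Omega_t \in \cO \quad \text{and} \quad h(\Omega_t , \Omega_s) \leq L \lvert t - s \rvert^{\mu} \qquad (s , t \in [0 , T]).
\end{align}
Let $A_t$ be the Stokes operator on $\L^p_{\sigma}(\Omega_t)$ and $\IP_t$ the Helmholtz projection. Functions on $\Omega_t$ are extended by zero. For an interval $I$, the space $\IE_{p,q}(I)$ consists of all $u \in \W^{1,q}(I ; \L^p(\IR^3))$ with $u(t) \in \dom(A_t)$ for almost every $t$ and
\begin{align*}
 \| u \|_{\IE_{p,q}(I)} := \| u \|_{\W^{1,q}(I ; \L^p)} + \| t \mapsto A_t u(t) \|_{\L^q(I ; \L^p)} < \infty .
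\end{align*}
The critical exponent is
\begin{align*}
 \mu_p := \max \Big\{ 1 - \frac{1}{2p} ,\ \frac{3}{2} - \frac{3}{2p} \Big\}.
\end{align*}
Note that $\mu_2 = 3/4$ and that $2/3 < \mu_p < 1$ for $3/2 < p < 3$.

\begin{theorem}
\label{Thm: Maximal regularity}
Let $3/2 < p < 3$, $1 < q < \infty$, and $0 < T < \infty$, and assume~\eqref{Eq: Motion} with $\mu > \mu_p$. Then for all $f \in \L^q(0 , T ; \L^p(\IR^3))$ and $a \in (\L^p_{\sigma}(\Omega_0) , \dom(A_0))_{1 - 1/q , q}$ there is exactly one $u \in \IE_{p,q}(0 , T)$ with $u(0) = a$ and
\begin{align}
\label{Eq: Stokes}
 u^{\prime}(t) + A_t u(t) = \IP_t f(t) \qquad (\text{a.e. } t).
\end{align}
It satisfies
\begin{align*}
 \| u \|_{\IE_{p,q}(0 , T)} \leq C \big( \| f \|_{\L^q(0 , T ; \L^p)} + \| a \|_{(\L^p_{\sigma}(\Omega_0) , \dom(A_0))_{1 - 1/q , q}} \big),
\end{align*}
where $C$ depends only on $p$, $q$, $\mu$, $L$, $\cO$, and an upper bound for $T$.
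\end{theorem}

In particular, every motion of bounded speed is admissible for all these $p$ and $q$. Neither of the two expressions in $\mu_p$ can be lowered.

\begin{theorem}
\label{Thm: Sharpness}
Let $3/2 < p < 3$, $1 < q < \infty$, and $0 < \mu < \mu_p$. There exist a bounded Lipschitz domain $\Omega$, a real function $b \in \C^{\mu}([0 , 1])$, and $f \in \L^q(0 , 1 ; \L^p(\IR^3))$ such that for $\Omega_t := \Omega + b(t) e_3$ equation~\eqref{Eq: Stokes} has no solution in $\IE_{p,q}(0 , 1)$. If $p \leq 2$, then $\Omega$ can be taken to be a ball.
\end{theorem}

We do not decide the borderline case $\mu = \mu_p$. For the nonlinear problem we call $u = V + w$ a \emph{strong solution} on $(0 , T_0)$ if $w \in \IE_{2,q}(\delta , T_0)$ for all $0 < \delta < T_0$ and $1 < q < \infty$, and if the first equation of $\NSE$ holds for almost every $t$ with some $\pi(t) \in \L^2(\Omega_t)$.

\begin{theorem}
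\label{Thm: Navier-Stokes}
Assume~\eqref{Eq: Motion} with $\mu > 3/4$. Let $f \in \L^{\infty}(0 , T ; \L^2(\IR^3))$, let
\begin{align*}
 V \in \W^{1 , \infty}(0 , T ; \L^2(\IR^3)) \cap \L^{\infty}(0 , T ; \H^2(\IR^3))
\end{align*}
be solenoidal, and let $w_0 := a - V(0)|_{\Omega_0} \in \L^3_{\sigma}(\Omega_0)$. Then for some $0 < T_0 \leq T$ there is exactly one strong solution $u = V + w$ to $\NSE$ on $(0 , T_0)$ with
\begin{align*}
 w \in \C([0 , T_0] ; \L^3(\IR^3)), \qquad w(0) = w_0, \qquad \lim_{t \searrow 0} t^{1/8} \| w(t) \|_{\L^4} = 0 .
\end{align*}
If the norms of $w_0$, $V$, and $f$ are small in terms of $\mu$, $L$, $\cO$, and $T$, then one can take $T_0 = T$.
\end{theorem}

We never transform the evolution problem to a fixed domain. Instead, all Stokes resolvents are viewed as operators on $\L^p(\IR^3)$. The main step, Proposition~\ref{Prop: Green}, measures the failure of Green's identity for two solutions that live on different domains. The bound is almost linear in the distance of the domains and involves one of the solutions only through its norm in a boundary layer and its right-hand side. It leads to a condition of the type introduced by Acquistapace and Terreni~\cite{AT}, which we exploit by the pseudodifferential method of Hieber and Monniaux~\cite{HM} and Portal and \v{S}trkalj~\cite{PS}. The use of translations in a cone is taken from Savar\'e's work~\cite{Savare98} on scalar equations. For these, related $\L^2$-results on varying domains are due to Savar\'e~\cite{Savare97} and to Savar\'e and Schimperna~\cite{SS}.

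Section~\ref{Sec: Notation} collects what is needed about a fixed domain, and Section~\ref{Sec: Comparison} compares two domains. Theorems~\ref{Thm: Maximal regularity} and~\ref{Thm: Sharpness} are proved in the two parts of Section~\ref{Sec: Linear}, and Theorem~\ref{Thm: Navier-Stokes} in Section~\ref{Sec: Nonlinear}.

\section{Notation and preliminary results}
\label{Sec: Notation}

Fix $M , r_0 , r_1 > 0$. The class $\cO$ consists of all domains $\Omega \subset B(0 , r_1)$ with the following property: for each boundary point there are Cartesian coordinates centered at that point in which
\begin{align*}
 \Omega \cap B(0 , r_0) = \{ x_3 < \phi(x^{\prime}) \} \cap B(0 , r_0),
\end{align*}
where $\phi : \IR^2 \to \IR$ is $M$-Lipschitz and $\phi(0) = 0$. Boundary layers are denoted by $\Sigma_{\rho}(\Omega) := \{ \lvert d_{\Omega} \rvert < \rho \}$. Unless stated otherwise, the constant in $\lesssim$ depends only on $\cO$, $L$, $T$, and the exponents involved.

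Function spaces without a specified domain are taken over $\IR^3$. We write $\| \cdot \|_p$ for the norm of $\L^p$ and $\H^s$ for the $\L^2$-based Sobolev spaces, and we use the bilinear forms
\begin{align*}
 \langle f , g \rangle := \int_{\IR^3} f \cdot g \; \d x, \qquad \fa(v , z) := \int_{\IR^3} \nabla v : \nabla z \; \d x .
\end{align*}
The closures $\L^p_{\sigma}(\Omega)$ and $\W^{1,p}_{0 , \sigma}(\Omega)$ of the space $\C^{\infty}_{c , \sigma}(\Omega)$ of solenoidal test fields consist of all solenoidal fields in $\L^p$ and $\W^{1,p}$, respectively, that vanish outside $\Omega$, see~\cite[Ch.~III]{Galdi}. By $\IP_{\Omega}$ we denote restriction to $\Omega$ followed by the Helmholtz projection, and by $A_{\Omega}$ the Stokes operator. On the sector $\Xi := \{ \lambda \neq 0 : \lvert \arg \lambda \rvert < 5 \pi / 6 \}$ and at $\lambda = 0$ put
\begin{align*}
 R_{\Omega}(\lambda) := (\lambda + A_{\Omega})^{-1} \IP_{\Omega} .
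\end{align*}
Thus $v = R_{\Omega}(\lambda) f$ is the element of $\W^{1,2}_{0 , \sigma}(\Omega)$ with
\begin{align}
\label{Eq: Weak}
 \lambda \langle v , \varphi \rangle + \fa(v , \varphi) = \langle f , \varphi \rangle \qquad (\varphi \in \W^{1,2}_{0 , \sigma}(\Omega)).
\end{align}
This makes sense for $f \in \L^p$ with $p \geq 6/5$, and $\| v \|_{\H^1} \lesssim \| f \|_p$. The operators $R_{\Omega}(\lambda)$ are symmetric with respect to $\langle \cdot , \cdot \rangle$ and satisfy the resolvent identity. We abbreviate $R_t := R_{\Omega_t}$.

The next theorem is contained in~\cite[Thm.~11.1]{FMM} and~\cite[Thm.~1.1, Sec.~6]{Shen12}.

\begin{theorem}[Fabes, Mendez \& Mitrea; Shen]
\label{Thm: Shen}
Let $\Omega \in \cO$ and $3/2 \leq p \leq 3$. Then $\IP_{\Omega}$ is a bounded projection of $\L^p$ onto $\L^p_{\sigma}(\Omega)$, and $- A_{\Omega}$ is the invertible generator of a bounded analytic $\C_0$-semigroup on this space. Moreover, there are $p_0 > 3$ and $r_2 , C > 0$, depending only on $\cO$, such that $v = R_{\Omega}(\lambda) f$ satisfies
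\begin{align*}
 \bigg( \fint_{B(x , r)} \lvert v \rvert^{p_0} \bigg)^{1/p_0} \leq C \bigg( \fint_{B(x , 2r)} \lvert v \rvert^2 \bigg)^{1/2}
\end{align*}
whenever $\lambda \in \Xi$, $x \in \overline{\Omega}$, $0 < r < r_2$, and $f \in \L^2$ vanishes on $B(x , 2r)$.
\end{theorem}

For a single domain, the following square function estimate is due to Kunstmann and Weis~\cite{KW}. We need to let the domain vary with the index.

\begin{proposition}
\label{Prop: Square function}
Let $3/2 \leq p \leq 3$. For finitely many $\Omega^j \in \cO$, $\lambda_j \in \Xi$, and $f_j \in \L^p$,
\begin{align*}
 \Big\| \Big( \sum_j \lvert \lambda_j R_{\Omega^j}(\lambda_j) f_j \rvert^2 \Big)^{1/2} \Big\|_p \lesssim \Big\| \Big( \sum_j \lvert f_j \rvert^2 \Big)^{1/2} \Big\|_p .
\end{align*}
\end{proposition}

\begin{proof}
By the spectral theorem, $\mathcal{T} (f_j)_j := (\lambda_j R_{\Omega^j}(\lambda_j) f_j)_j$ is bounded on $\L^2(\IR^3 ; \ell^2)$ by an absolute constant. If $B$ is a ball and $f = (f_j)_j$ vanishes on $6B$, then
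\begin{align*}
 \bigg( \fint_B \lvert \mathcal{T} f \rvert^{p_0} \bigg)^{1/p_0} \lesssim \bigg( \fint_{5B} \lvert \mathcal{T} f \rvert^2 \bigg)^{1/2} .
\end{align*}
By Minkowski's inequality it suffices to check this for each component. For small balls it follows from Theorem~\ref{Thm: Shen}, and for radii up to $r_1$ by covering. For larger radii either $B$ misses $B(0 , r_1)$ or $6B$ contains it, and the left-hand side vanishes.

Shen's extrapolation theorem~\cite[Thm.~3.1]{Shen05}, in the vector-valued form of~\cite[Thm.~4.1]{Tolksdorf-R}, states that an $\L^2$-bounded operator with this property is bounded on $\L^p(\IR^3 ; \ell^2)$ for $2 < p < p_0$, with a bound that depends only on the exponents and on the two constants. The case $p < 2$ follows by duality.
\end{proof}

A family of operators on $\L^p$ that satisfies such a square function estimate is called $\mathcal{R}$-bounded. This property passes to closed absolutely convex hulls, see~\cite[Ch.~8]{HNVW}. Together with the energy estimate, the proposition gives
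\begin{align}
\label{Eq: Resolvent}
 (1 + \lvert \lambda \rvert) \| R_{\Omega}(\lambda) f \|_p \lesssim \| f \|_p \qquad (\Omega \in \cO ,\ \lambda \in \Xi \cup \{ 0 \} ,\ 3/2 \leq p \leq 3).
\end{align}
Consequently, the bounds for $\IP_{\Omega}$ and the analyticity bounds for $\e^{- r A_{\Omega}}$ are uniform in $\Omega \in \cO$. Finally, the proof of Theorem~\ref{Thm: Sharpness} uses~\cite[Thm.~1.1]{Tolksdorf}.

\begin{theorem}[Tolksdorf]
\label{Thm: Square root}
For $\Omega \in \cO$ and $3/2 \leq p \leq 3$, the square root of $A_{\Omega}$ on $\L^p_{\sigma}(\Omega)$ has the domain $\W^{1,p}_{0 , \sigma}(\Omega)$, with equivalent norms.
\end{theorem}

\section{Comparison of the Stokes operators of two domains}
\label{Sec: Comparison}

Throughout this section, $3/2 < p < 3$ and $0 < \kappa < 1$. We begin with a local, slightly weaker form of the $\H^{3/2}$-estimate of Brown and Shen~\cite{BS}. Since uniformity of the constants is essential, we give a proof, using the method of~\cite{Savare98}.

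\begin{lemma}
\label{Lem: Local}
There are $\rho_0 > 0$ and $\Lambda \geq 6$, depending only on $\cO$, such that for $\Omega \in \cO$, $f \in \L^p$, $x \in \IR^3$, and $0 < \rho \leq \rho_0$ the function $v = R_{\Omega}(0) f$ satisfies
\begin{align*}
 \| v(x + \rho \, \cdot) \|_{\H^{1 + \kappa/2}(B(0 , 5))} \lesssim \rho^{- 3/p} \big( \| v \|_{\L^p(B(x , \Lambda \rho))} + \rho^2 \| f \|_{\L^p(B(x , \Lambda \rho))} \big).
\end{align*}
\end{lemma}

\begin{proof}
By density and linearity we may take $f$ to be a real test field. If $B(x , 6 \rho)$ misses $\partial \Omega$, use the interior $\W^{2,p}$-estimate. Otherwise $B(x , 5 \rho)$ lies in a ball of radius $11 \rho$ centered on $\partial \Omega$. After rescaling this ball to the unit ball, put
\begin{align*}
 G := \{ y_3 < \phi(y^{\prime}) \}, \qquad Z_r := \{ \lvert y^{\prime} \rvert < r ,\ \lvert y_3 \rvert < 10 (M + 1) r \}, \qquad D_r := G \cap Z_r .
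\end{align*}
Then $v$ vanishes on $Z_2 \setminus G$ and $- \Delta v + \nabla \pi = f$ in $D_2$. It suffices to bound $\| v \|_{\H^{1 + \kappa/2}(Z_1)}$ by $N := \| v \|_{\L^1(D_2)} + \| f \|_{\L^p(D_2)}$.

For $1 \leq r \leq 2$ the domain $D_r$ is star-shaped with respect to a ball of radius $r/2$. On functions of mean zero, Bogovski\u{\i}'s right inverse of the divergence is therefore uniformly bounded from $\L^2(D_r)$ to $\H^1_0(D_r)$ and from $\H^1_0(D_r)$ to $\H^2_0(D_r)$, see~\cite[Sec.~III.3]{Galdi}. In particular,
\begin{align}
\label{Eq: Pressure}
 \inf_{c \in \IR} \| \pi - c \|_{\L^2(D_r)} \lesssim \| \nabla v \|_{\L^2(D_r)} + \| f \|_{\L^p(D_r)} .
\end{align}
For $1 \leq r < r^{\prime} \leq 2$ test the equation with $\eta^2 v$, where $\eta$ is a cut-off function between $Z_r$ and $Z_{r^{\prime}}$. Using~\eqref{Eq: Pressure}, the inequality $\| v \|_{\L^2(D_{r^{\prime}})} \lesssim N^{2/5} \| \nabla v \|_{\L^2(D_{r^{\prime}})}^{3/5}$, and Young's inequality, we get
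\begin{align*}
 \| \nabla v \|_{\L^2(D_r)}^2 \leq \tfrac{1}{2} \| \nabla v \|_{\L^2(D_{r^{\prime}})}^2 + C (r^{\prime} - r)^{-5} N^2 .
\end{align*}
The usual iteration~\cite{GM} yields Caccioppoli's inequality: on $D := D_{3/2}$, after normalizing the pressure, $\| v \|_{\H^1(D)} + \| \pi \|_{\L^2(D)} \lesssim N$.

Let $\chi \in \C_c^{\infty}(Z_{3/2})$ be one on $Z_1$, and let $v_1 \in \H^2_0(D)$ be Bogovski\u{\i}'s solution of $\divergence(v_1) = v \cdot \nabla \chi$. Then $\| v_1 \|_{\H^2} \lesssim N$, and $w := \chi v - v_1 \in \H^1_0(D)$ is solenoidal. For solenoidal $\varphi \in \H^1_0(G)$ we have $\fa(w , \varphi) = \langle F , \varphi \rangle$, where
\begin{align*}
 F := \mathbf{1}_D \big( \chi f + \pi \nabla \chi - 2 (\nabla \chi \cdot \nabla) v - v \Delta \chi + \Delta v_1 \big) \in \L^2 .
\end{align*}
Moreover, $\| F \|_{p_*} \lesssim N$ for $p_* := \min \{ p , 2 \}$. If $y_3 \leq - M \lvert y^{\prime} \rvert$, then $w_y := w(\cdot - y)$ belongs to $\H^1_0(G)$. Since $\| \nabla w_y \|_2 = \| \nabla w \|_2$, it follows that
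\begin{align*}
 \| \nabla (w - w_y) \|_2^2 = 2 \fa(w , w - w_y) = 2 \langle F , w - w_y \rangle \leq 2 \lvert y \rvert \| F \|_r \| \nabla w \|_{r^{\prime}} \qquad (r \in \{ 2 , p_* \}).
\end{align*}
Every vector is a difference of two such $y$ of comparable length. Taking $r = 2$, we see that $m := \sup_{y \neq 0} \lvert y \rvert^{- 1/2} \| \nabla (w - w_y) \|_2$ is finite, and $\| \nabla w \|_{\H^s} \lesssim N + m$ for all $s < 1/2$. As $2 \leq p_*^{\prime} < 3$, Sobolev's embedding and the choice $r = p_*$ give $m^2 \lesssim N (N + m)$. Hence $m \lesssim N$. This proves the claim, because $v = w + v_1$ on $Z_1$.
\end{proof}

In each boundary chart, a translation of length comparable to $\rho$ moves $\Sigma_{\rho} = \Sigma_{\rho}(\Omega)$ out of $\Omega$. For functions $g$ that vanish outside $\Omega$ we thus have
\begin{align}
\label{Eq: Poincare}
 \| g \|_{\L^p(\Sigma_{\rho})} \lesssim \rho \| \nabla g \|_{\L^p(\Sigma_{C \rho})} \quad \text{and} \quad \| g \|_{\L^2(\Sigma_{\rho})} \lesssim \rho^{\kappa/2} \| g \|_{\H^{\kappa/2}} .
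\end{align}

\begin{corollary}
Let $\Omega \in \cO$, $v = R_{\Omega}(0) f$, and $0 < \rho \lesssim 1$. Then
\begin{align}
 \| v \|_{\L^p(\Sigma_{\rho})} &\lesssim \rho^{1 + \sigma} \| f \|_p && (0 < \sigma < 2 - 2 \mu_p), \label{Eq: Layer} \\
 \| v \|_{\H^s} &\lesssim \rho^{- s} ( \| v \|_2 + \rho^2 \| f \|_2 ) && (0 \leq s < 3/2), \label{Eq: Sobolev} \\
 \| v \|_4 &\lesssim \rho^{- 1/4} ( \| v \|_3 + \rho^2 \| f \|_3 ). \label{Eq: L4}
\end{align}
\end{corollary}

\begin{proof}
We may assume $\rho \leq \rho_0$. Lemma~\ref{Lem: Local} at scale $\rho_0$ shows $\| v \|_{\H^{1 + \kappa/2}} \lesssim \| f \|_p$ for all $\kappa < 1$. Hence $\| \nabla v \|_r \lesssim \| f \|_p$ for all $r < 3$, and $\| \nabla v \|_{\L^2(\Sigma_{\rho})} \lesssim \rho^{\kappa/2} \| f \|_p$ by~\eqref{Eq: Poincare}. If $p \leq 2$, use H\"older's inequality and $\lvert \Sigma_{\rho} \rvert \lesssim \rho$. If $p > 2$, interpolate between $\L^2$ and $\L^r$. This gives $\| \nabla v \|_{\L^p(\Sigma_{\rho})} \lesssim \rho^{\sigma} \| f \|_p$ for $\sigma < 1/p$ and $\sigma < 3/p - 1$, respectively. In both cases the upper bound equals $2 - 2 \mu_p$, and~\eqref{Eq: Layer} follows from~\eqref{Eq: Poincare}.

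For the other two estimates apply Lemma~\ref{Lem: Local} with $p = 2$ and sum over $x \in \rho \mathbb{Z}^3$. In the case of~\eqref{Eq: L4}, use $\H^1 \subset \L^4$ and H\"older's inequality on each ball, and then $\ell^3 \subset \ell^4$.
\end{proof}

If $v$ and $z$ solve Stokes problems with right-hand sides $f$ and $g$ on the same domain, then $\langle f , z \rangle = \langle v , g \rangle$. For two domains we have the following substitute.

\begin{proposition}
\label{Prop: Green}
There are $C_0 , \rho_1 > 0$, depending only on $\cO$, with the following property. Let $\Omega , \widetilde \Omega \in \cO$, $h(\Omega , \widetilde \Omega) \leq h$, and $0 < C_0 h \leq \rho \leq \rho_1$. For $f \in \L^p$ and $g \in \L^{p^{\prime}}$ put $v := R_{\Omega}(0) f$ and $z := R_{\widetilde \Omega}(0) g$. Then
\begin{align*}
 \lvert \langle f , z \rangle - \langle v , g \rangle \rvert \lesssim \Big( \frac{h}{\rho} \Big)^{\kappa} \rho^{-2} \big( \| v \|_{\L^p(\Sigma_{\Lambda \rho}(\Omega))} + \rho^2 \| f \|_p \big) \big( \| z \|_{p^{\prime}} + \rho^2 \| g \|_{p^{\prime}} \big).
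\end{align*}
\end{proposition}

\begin{proof}
We first push $v$ and $z$ into $\Omega \cap \widetilde \Omega$. Choose a maximal $\rho$-separated set of points $x_j \in \partial \Omega$, and let $n_j$ be the third coordinate vector of the chart at $x_j$. The graph domain $G$ of this chart satisfies $G - \tau n_j + B(0 , c \tau) \subset G$ for $\tau > 0$, where $c := (1 + M^2)^{- 1/2}$. Therefore
\begin{align}
\label{Eq: Monotone}
 d_{\Omega}(x + \tau n_j) \geq d_{\Omega}(x) + c \tau \qquad (\tau \geq 0 ,\ x , x + \tau n_j \in B(x_j , r_0 / 2)).
\end{align}
Take cut-off functions $0 \leq \varphi_j \leq 1$ that are one on $B(x_j , 2 \rho)$, are supported in $B(x_j , 3 \rho)$, and satisfy $\lvert \nabla^k \varphi_j \rvert \lesssim \rho^{- k}$. Define
\begin{align*}
 \Phi(x) := x + \frac{3 h}{c} \sum_j \varphi_j(x) n_j , \qquad J y := (\adj D \Phi) \, (y \circ \Phi).
\end{align*}
The supports have bounded overlap. For large $C_0$, the map $\Phi$ is thus a smooth diffeomorphism with $\lvert \Phi(x) - x \rvert \leq \rho / 2$. The Piola transform $J$ preserves solenoidal $\H^1$-fields. For small $\rho_1$, repeated use of~\eqref{Eq: Monotone} gives
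\begin{align*}
 d_{\Omega}(\Phi(x)) \geq d_{\Omega}(x) + 3 h \sum_j \varphi_j(x) .
\end{align*}
The sum is at least one on $\Sigma_{\rho}(\Omega)$, so $d_{\Omega}(x) \geq - h$ implies $d_{\Omega}(\Phi(x)) > h$. Both $v$ and $z$ vanish on $\{ d_{\Omega} > h \}$, and $\{ d_{\Omega} < - h \} \subset \Omega \cap \widetilde \Omega$. Hence $J v$ and $J z$ are admissible in~\eqref{Eq: Weak} for both domains, and we obtain
\begin{align}
\label{Eq: Identity}
 \langle f , z \rangle - \langle v , g \rangle = \big[ \fa(v , J z - z) - \langle f , J z - z \rangle \big] - \big[ \fa(J v - v , z) - \langle J v - v , g \rangle \big].
\end{align}

Now rescale to $\rho = 1$, which multiplies $f$ and $g$ by $\rho^2$, and write $\eps$ for the original ratio $h / \rho$. Then $\| \Phi - \mathrm{id} \|_{\C^2} \lesssim \eps$. Integration along the diffeomorphisms $\mathrm{id} + \theta (\Phi - \mathrm{id})$, $0 \leq \theta \leq 1$, shows that $J - \Id$ has norm $\lesssim \eps$ from $\H^1$ to $\L^2$ and from $\H^2$ to $\H^1$, hence also from $\H^{3/2}$ to $\H^{1/2}$. It is uniformly bounded on $\H^1$. Interpolating once more,
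\begin{align*}
 \| J y - y \|_{\H^{1 - \kappa/2}} \lesssim \eps^{\kappa} \| y \|_{\H^{1 + \kappa/2}} .
\end{align*}
The function $J z - z$ is supported in $\bigcup_j B(x_j , 3)$. Let $(\psi_j)$ be a partition of unity on this set with uniformly bounded derivatives and supports in $B(x_j , 4)$. On the latter ball, $J z$ depends only on the values of $z$ in $B(x_j , 9/2)$. By the duality of $\H^{\kappa/2}$ and $\H^{- \kappa/2}$, the embedding $\H^{1 - \kappa/2} \subset \L^3$, and $p^{\prime} < 3$,
\begin{align*}
 \bigg\lvert \int \psi_j \big( \nabla v : \nabla (J z - z) &- f \cdot (J z - z) \big) \; \d x \bigg\rvert \\
 &\lesssim \eps^{\kappa} \big( \| v \|_{\H^{1 + \kappa/2}(B(x_j , 5))} + \| f \|_{\L^p(B(x_j , 5))} \big) \| z \|_{\H^{1 + \kappa/2}(B(x_j , 5))} .
\end{align*}
The second bracket in~\eqref{Eq: Identity} is treated in the same way, using $p < 3$. With $B_j := B(x_j , \Lambda)$, Lemma~\ref{Lem: Local} for the exponents $p$ and $p^{\prime}$ bounds~\eqref{Eq: Identity} by a multiple of
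\begin{align*}
 \eps^{\kappa} \sum_j \big( \| v \|_{\L^p(B_j)} + \| f \|_{\L^p(B_j)} \big) \big( \| z \|_{\L^{p^{\prime}}(B_j)} + \| g \|_{\L^{p^{\prime}}(B_j)} \big).
\end{align*}
The balls $B_j$ have bounded overlap and lie in the boundary layer of width $\Lambda$. Apply H\"older's inequality and scale back.
\end{proof}

Assume now~\eqref{Eq: Motion} with $\mu > \mu_p$ and put $\beta := \kappa (\mu - 1/2)$. Let $v = R_s(0) f$, $z = R_t(0) g$, and $\delta := \lvert t - s \rvert > 0$. We use Proposition~\ref{Prop: Green} with $h = L \delta^{\mu}$ at the parabolic scale $\rho = \sqrt{\delta}$ and obtain
\begin{align}
\label{Eq: Green in time}
 \lvert \langle f , z \rangle - \langle v , g \rangle \rvert \lesssim \delta^{\beta - 1} \big( \| v \|_{\L^p(\Sigma_{\Lambda \sqrt{\delta}}(\Omega_s))} + \delta \| f \|_p \big) \big( \| z \|_{p^{\prime}} + \delta \| g \|_{p^{\prime}} \big).
\end{align}
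Indeed, the proposition applies for small $\delta$ since $\mu > 1/2$, and for the remaining $\delta$ the estimate follows from~\eqref{Eq: Resolvent}. Inserting~\eqref{Eq: Layer} yields
\begin{align}
\label{Eq: Key}
 \lvert \langle f , z \rangle - \langle v , g \rangle \rvert \lesssim \delta^{\gamma} \| f \|_p \big( \| z \|_{p^{\prime}} + \delta \| g \|_{p^{\prime}} \big), \qquad \gamma := \beta + \frac{\sigma - 1}{2} .
\end{align}
As $\kappa \to 1$ and $\sigma \to 2 - 2 \mu_p$, we have $\gamma \to \mu - \mu_p$. We fix $\kappa$ and $\sigma$ with $\gamma > 0$. The choice $g = (\Id - \lambda R_t(\lambda)) g_0$, for which $z = R_t(\lambda) g_0$, turns~\eqref{Eq: Key} into
\begin{align}
\label{Eq: AT}
 \big\| (\Id - \lambda R_t(\lambda)) (R_t(0) - R_s(0)) \big\|_{\mathcal{L}(\L^p)} \lesssim \delta^{\gamma} \Big( \delta + \frac{1}{1 + \lvert \lambda \rvert} \Big) \qquad (\lambda \in \Xi \cup \{ 0 \}).
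\end{align}
In particular, $t \mapsto R_t(0)$ is continuous in operator norm.

\section{Maximal regularity on moving domains}
\label{Sec: Linear}

\subsection{Solvability above the threshold}

We work under the assumptions of Theorem~\ref{Thm: Maximal regularity} and continue to write $\delta = \lvert t - s \rvert$. The operators $A_t$ act on different spaces, but their Yosida approximations
\begin{align*}
 B_t := n - n^2 R_t(n), \qquad B_t^{-1} = R_t(0) + \tfrac{1}{n} \qquad (n \in \IN)
\end{align*}
are bounded on $\L^p$ and norm continuous in $t$. All implicit constants below are independent of $n$. For $\lambda \in \Xi$ define $\lambda_n \in \Xi$ by $1 / \lambda_n = 1 / \lambda + 1 / n$. The resolvent identity gives
\begin{align}
\label{Eq: Symbol}
 m_t(\lambda) := B_t (\lambda + B_t)^{-1} = (\Id + \lambda B_t^{-1})^{-1} = \frac{\lambda_n}{\lambda} \big( \Id - \lambda_n R_t(\lambda_n) \big).
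\end{align}
Since $\lvert \lambda_n \rvert \lesssim \lvert \lambda \rvert$, the family of all $m_t(\lambda)$ is $\mathcal{R}$-bounded by Proposition~\ref{Prop: Square function}, and~\eqref{Eq: AT} implies
\begin{align}
\label{Eq: AT Yosida}
 \| m_t(\lambda) (B_t^{-1} - B_s^{-1}) \| \lesssim \delta^{\gamma} (\delta + \lvert \lambda \rvert^{-1}).
\end{align}
From $m_t(\lambda) - m_s(\lambda) = - \lambda m_t(\lambda) (B_t^{-1} - B_s^{-1}) m_s(\lambda)$ we further get
\begin{align}
\label{Eq: Symbol difference}
 \| (m_t(\lambda) - m_s(\lambda)) y \|_p \lesssim \delta^{\gamma} (1 + \delta \lvert \lambda \rvert) \| m_s(\lambda) y \|_p \qquad (y \in \L^p).
\end{align}
With $\Gamma_r$ the upward oriented boundary of $\{ \lvert \arg \lambda \rvert < 3 \pi / 4 ,\ \lvert \lambda \rvert > 1 / r \}$, we have
\begin{align}
\label{Eq: Contour}
 k_t(r) := B_t \e^{- r B_t} = \frac{1}{2 \pi \ii} \int_{\Gamma_r} \e^{\lambda r} m_t(\lambda) \; \d \lambda \qquad (r > 0).
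\end{align}

\begin{lemma}
\label{Lem: Singular integral}
The operator $\cM f(t) := \int_0^t k_t(t - s) f(s) \; \d s$ is bounded on $\L^q(0 , T ; \L^p)$, uniformly in $n$.
\end{lemma}

\begin{proof}
Extend $\Omega_t$ constantly to $t < 0$ and $t > T$; then~\eqref{Eq: Symbol difference} persists. For fixed $n$ the kernels $k_t$ decay exponentially, uniformly in $t$. It thus suffices to estimate
\begin{align*}
 \cM f(t) = \int_0^{\infty} k_t(r) f(t - r) \; \d r = \frac{1}{2 \pi} \int_{\IR} \e^{\ii t \tau} m_t(\ii \tau) \widehat f(\tau) \; \d \tau
\end{align*}
in the norm $\| \cdot \|$ of $\L^q(\IR ; \L^p)$ for $\widehat f \in \C_c^{\infty}(\IR ; \L^p)$. Let $f = \sum_{j \geq 0} f_j$ be a Littlewood--Paley decomposition in time, where $\widehat f_j = \psi(2^{- j} \cdot) \widehat f$ for $j \geq 1$ and $\psi$ is supported in $\{ 1/2 \leq \lvert \tau \rvert \leq 2 \}$. As the $B_t^{-1}$ are uniformly bounded, so are the first two $\tau$-derivatives of $m_t(\ii \tau)$. Therefore $f \mapsto \cM f_0$ has a kernel of size $\lesssim (1 + \lvert t - s \rvert)^{-2}$ and is bounded.

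Let $\widetilde \psi \in \C_c^{\infty}(\{ 1/4 < \lvert \tau \rvert < 4 \})$ be one on the support of $\psi$. For $j \geq 1$,
\begin{align*}
 \cM f_j(t) = \int_{\IR} Q_j(t , r) f_j(t - 2^{- j} r) \frac{\d r}{(1 + r^2)^2} , \quad Q_j(t , r) := \frac{(1 + r^2)^2}{2 \pi} \int_{\IR} \e^{\ii r \tau} \widetilde \psi(\tau) m_t(\ii 2^j \tau) \; \d \tau .
\end{align*}
Integrate by parts in $\tau$ and express the derivatives of $m_t$ by Cauchy's formula. This shows that all $Q_j(t , r)$ lie in a fixed multiple of the closed absolutely convex hull of the operators $m_t(\lambda)$. By~\eqref{Eq: Symbol difference} it also shows that $Q_j(t , r) - Q_j(s , r)$ has norm $\lesssim \delta^{\gamma} (1 + 2^j \delta)$.

Take a Schwartz function $\vartheta$ with integral one and Fourier support in $[- 1/4 , 1/4]$, and set
\begin{align*}
 Q_j^{\sharp}(t , r) := \int_{\IR} \vartheta(y) Q_j(t - 2^{- j} y , r) \; \d y .
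\end{align*}
The difference $Q_j - Q_j^{\sharp}$ has norm $\lesssim 2^{- j \gamma}$, so its contribution is summable in $j$. The operators $Q_j^{\sharp}(t , r)$ form an $\mathcal{R}$-bounded family, and for fixed $r$ the function $g_j(t) := Q_j^{\sharp}(t , r) f_j(t - 2^{- j} r)$ has Fourier support in $\{ 2^{j - 2} \leq \lvert \tau \rvert \leq 2^{j + 2} \}$. By the Littlewood--Paley inequality and by $\mathcal{R}$-boundedness at each fixed time,
\begin{align*}
 \Big\| \sum_j g_j \Big\| \lesssim \Big\| \Big( \sum_j \lvert g_j \rvert^2 \Big)^{1/2} \Big\| \lesssim \Big\| \Big( \sum_j \lvert f_j(\cdot - 2^{- j} r) \rvert^2 \Big)^{1/2} \Big\| \lesssim (1 + \lvert r \rvert) \| f \| .
\end{align*}
The last step uses Khintchine's inequality and Mikhlin's theorem in $\L^q(\IR ; \L^p)$, see~\cite[Ch.~5]{HNVW}, for the scalar symbols $\sum_j \pm \e^{- \ii 2^{- j} r \tau} \psi(2^{- j} \tau)$. It remains to integrate in $r$.
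\end{proof}

\begin{proof}[\upshape \bfseries Proof of Theorem~\ref{Thm: Maximal regularity}]
Let $u_n$ solve the ordinary differential equation $u_n^{\prime} + B_t u_n = f$ with $u_n(0) = a$, and put $w_n(t) := B_t u_n(t)$. Freezing the operator at time $t$ gives
\begin{align*}
 w_n(t) = k_t(t) a + \cM f(t) + \int_0^t B_t k_t(t - s) (B_s^{-1} - B_t^{-1}) w_n(s) \; \d s .
\end{align*}
Since $B_t k_t(r) = - \partial_r k_t(r)$, the kernel of the last integral has norm $\lesssim (t - s)^{\gamma - 1}$ by~\eqref{Eq: AT Yosida} and~\eqref{Eq: Contour}. Let $K$ be the $K$-functional of the couple $(\L^p_{\sigma}(\Omega_0) , \dom(A_0))$. By~\eqref{Eq: Symbol} and~\eqref{Eq: Resolvent}, $\| m_0(\lambda) a \|_p \lesssim K(1 / \lvert \lambda \rvert , a)$. Hence~\eqref{Eq: Symbol difference} yields $\| m_t(\lambda) a \|_p \lesssim t \lvert \lambda \rvert K(t , a)$ on $\Gamma_t$. Altogether,
\begin{align}
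\label{Eq: Volterra}
 \| w_n(t) \|_p \lesssim \frac{K(t , a)}{t} + \| \cM f(t) \|_p + \int_0^t (t - s)^{\gamma - 1} \| w_n(s) \|_p \; \d s .
\end{align}
The $\L^q$-norm of the first term is bounded by the interpolation norm of $a$. After multiplication by $\e^{- \omega t}$ with $\omega$ large, the last term can be absorbed by Young's inequality. With Lemma~\ref{Lem: Singular integral} we conclude that $w_n$ in $\L^q(0 , T ; \L^p)$ and $u_n$ in $\W^{1,q}(0 , T ; \L^p)$ are bounded by the right-hand side of the asserted estimate.

Let $w$ and $u$ be weak limits along a subsequence. Then $u^{\prime} + w = f$ and $u(0) = a$. From $u_n(t) = R_t(0) w_n(t) + w_n(t) / n$ we get $u(t) = R_t(0) w(t)$ almost everywhere, that is, $u(t) \in \dom(A_t)$ and $A_t u(t) = \IP_t w(t)$. This function is measurable, as $\IP_t$ is the strong limit of $n R_t(n)$. The field $u^{\prime}$ is solenoidal and vanishes on the open set $\{ (t , x) : d_{\Omega_t}(x) > 0 \}$. Hence $\IP_t u^{\prime}(t) = u^{\prime}(t)$ almost everywhere, and~\eqref{Eq: Stokes} follows.

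For uniqueness, let $u \in \IE_{p,q}(0 , T)$ be a solution with zero data. Fix $t$ with $u(t) \in \dom(A_t)$. For $g$ in the domain of $A_t^2$ on $\L^{p^{\prime}}_{\sigma}(\Omega_t)$ put $z(s) := A_t \e^{- (t - s) A_t} g$. Differentiating $\langle u(s) , z(s) \rangle$ and using~\eqref{Eq: Key},
\begin{align*}
 \lvert \langle A_t u(t) , g \rangle \rvert = \bigg\lvert \int_0^t \langle u , A_t z \rangle - \langle A_s u , z \rangle \; \d s \bigg\rvert \lesssim \| g \|_{p^{\prime}} \int_0^t (t - s)^{\gamma - 1} \| A_s u(s) \|_p \; \d s .
\end{align*}
Thus $\| A_t u(t) \|_p$ satisfies~\eqref{Eq: Volterra} with zero data, and $u = 0$.
\end{proof}

\subsection{Failure below the threshold}

Let $\mu < \mu_p$. Increasing $\mu$ if necessary, we assume $\mu > 1/2$. For a bounded Lipschitz domain $\Omega$, write $A$ for the Stokes operator on $X := \L^p_{\sigma}(\Omega)$ and define
\begin{align*}
 \dom_* := \{ v \in \dom(A) : \partial_3 v \in \B^{2 - 2 \mu}_{p , \infty}(\IR^3) \} .
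\end{align*}
We show that a rough translation forces solutions into this subspace, and that the subspace is too small.

Fix a $\mu$-H\"older continuous Weierstrass function $W$ whose oscillation on each interval of length $\delta \leq 1$ is at least a fixed multiple of $\delta^{\mu}$, see~\cite[Ex.~11.3]{Falconer}. By H\"older continuity there is then $c > 0$ with
\begin{align}
\label{Eq: Weierstrass}
 \big\lvert \{ \tau \in (0 , \delta) : \lvert W(t + \tau) - W(t) \rvert \geq c \delta^{\mu} \} \big\rvert \geq c \delta \qquad (t \in \IR ,\ 0 < \delta \leq 1).
\end{align}

\begin{lemma}
\label{Lem: Forced regularity}
Let $b = \eps W$ with $\eps > 0$, let $\Omega_t = \Omega + b(t) e_3$, and let $u \in \IE_{p,q}(I)$. Then $v(t) := u(t , \cdot + b(t) e_3)$ belongs to $\dom_*$ for almost every $t \in I$.
\end{lemma}

\begin{proof}
Here constants may depend on $u$, $\eps$, and $t$. For almost every $t$ we have $v(t) \in \dom(A)$ and $\int_t^{t + \delta} ( \| u^{\prime} \|_p + \| A v \|_p ) \lesssim \delta$ for small $\delta$. Fix such a $t$. By~\eqref{Eq: Weierstrass} and Chebyshev's inequality there is $\tau \in (0 , \delta)$ for which $\| A v(t + \tau) \|_p \lesssim 1$ and $y := b(t + \tau) - b(t)$ has modulus comparable to $\delta^{\mu}$. Moreover,
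\begin{align*}
 \| v(t + \tau) - v(t , \cdot + y e_3) \|_p = \| u(t + \tau) - u(t) \|_p \lesssim \delta .
\end{align*}
The field $\zeta := \partial_3 v(t)$ lies in $X$, and by Lemma~\ref{Lem: Local} it lies in $\B^{\alpha}_{p , \infty}$ for some $\alpha \in (0 , 1)$. Hence $\zeta_{\delta} := (v(t + \tau) - v(t)) / y \in \dom(A)$ satisfies
\begin{align*}
 \| \zeta - \zeta_{\delta} \|_p + \delta \| A \zeta_{\delta} \|_p \lesssim \delta^{\mu \alpha} + \delta^{1 - \mu} .
\end{align*}
With $\nu := \min \{ \mu \alpha , 1 - \mu \} < 1/2$, reiteration and Theorem~\ref{Thm: Square root} give
\begin{align*}
 \zeta \in (X , \dom(A))_{\nu , \infty} = (X , \dom(A^{1/2}))_{2 \nu , \infty} \subset (\L^p , \W^{1,p})_{2 \nu , \infty} = \B^{2 \nu}_{p , \infty} .
\end{align*}
So $\alpha$ may be replaced by $\min \{ 2 \mu \alpha , 2 - 2 \mu \}$. Since $2 \mu > 1$, finitely many repetitions prove the claim.
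\end{proof}

\begin{lemma}
\label{Lem: Not dense}
There is a bounded Lipschitz domain, a ball if $p \leq 2$, for which $\dom_*$ is not dense in $\dom(A)$.
\end{lemma}

\begin{proof}
If $p \leq 2$, let $\Omega$ be the unit ball, so that $\dom(A) = \W^{2,p}(\Omega) \cap \W^{1,p}_{0 , \sigma}(\Omega)$. For $v \in \dom_*$ the trace of $\partial_3 v$ on the sphere is zero, because $2 - 2 \mu > 1/p$ and $\partial_3 v$ vanishes outside $\Omega$. This trace is continuous on $\dom(A)$, and it is not zero for $v = (1 - \lvert x \rvert^2) (- x_2 , x_1 , 0)$.

Let $p > 2$. Then $2 - 2 \mu > 3/p - 1$, so $\B^{2 - 2 \mu}_{p , \infty} \subset \L^r$ for some $r > 3$. Write $B_{\rho} := B(0 , \rho)$ and $[v]_{\rho} := (\fint_{B_{\rho}} \lvert v \rvert^2)^{1/2}$. We take
\begin{align*}
 \Omega := B_2 \setminus \cC_N , \qquad \cC_N := \{ x_3 \leq - N \lvert x^{\prime} \rvert \},
\end{align*}
with $N$ large. Integration along vertical segments that start in $\cC_N$ shows that
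\begin{align}
\label{Eq: Decay}
 [v]_{\rho} = O(\rho^{1 - 3/r}) \quad \text{as } \rho \to 0 \qquad (v \in \dom_*).
\end{align}
We construct a non-empty open subset of $\dom(A)$ on which this fails.

The sets $B_{\rho} \setminus \cC_N$ with $N \geq 1$ and $1/2 \leq \rho \leq 2$ are John domains with uniform constants. By~\cite{ADM} the pressure estimate~\eqref{Eq: Pressure} holds on them uniformly, and hence so does Caccioppoli's inequality. Consider a sequence of solutions on $B_{\rho} \setminus \cC_N$ with $N \to \infty$, bounded in $\H^1$, whose right-hand sides converge in $\L^2$. The pressures are then bounded in $\L^2$, and every weak limit solves the Stokes system away from a half-line. It does so in all of $B_{\rho}$, since a line has zero $\H^1$-capacity.

Choose $C_* \geq 1$ such that $\lvert w(0) \rvert + \sup_{B_{1/2}} \lvert \nabla w \rvert \leq C_* [w]_1$ for all solutions $w$ of the homogeneous Stokes system in $B_1$. Put $\eta := 1 / (4 C_*)$ and fix $0 < \theta \leq \eta$ with $\theta^{1 - 3/r} < 1/2$. We claim that the following holds for all large $N$ and some $\eta^{\prime} > 0$. If $v \in \H^1(B_1)$ vanishes on $\cC_N$ and solves the Stokes system with right-hand side $g$ in $B_1 \setminus \cC_N$, and if
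\begin{align}
\label{Eq: Almost constant}
 [v - \xi]_1 \leq \eta \lvert \xi \rvert , \qquad \| g \|_{\L^2(B_1)} \leq \eta^{\prime} \lvert \xi \rvert
\end{align}
for a constant vector $\xi \neq 0$, then $[v - \xi^{\prime}]_{\theta} \leq \eta \lvert \xi^{\prime} \rvert$ for some $\xi^{\prime}$ with $\lvert \xi^{\prime} \rvert \geq \lvert \xi \rvert / 2$.

Otherwise there are counterexamples with $\lvert \xi \rvert = 1$, $N \to \infty$, and $\eta^{\prime} \to 0$. By the preceding paragraph, a subsequence converges in $\L^2_{\mathrm{loc}}(B_1)$ to a solution $w$ of the homogeneous system with $[w - \xi]_1 \leq \eta$ for a unit vector $\xi$. For $\xi^{\prime} := w(0)$ we get $\lvert \xi^{\prime} \rvert \geq 3/4$ and $[w - \xi^{\prime}]_{\theta} \leq C_* \theta \eta \leq \eta / 4$. This $\xi^{\prime}$ works for all late members of the subsequence, a contradiction.

Since $\theta^{1/2} \leq 1/2$, the function $v(\theta \, \cdot)$ again satisfies~\eqref{Eq: Almost constant}, now with $\xi^{\prime}$. By iteration, \eqref{Eq: Almost constant} implies $[v]_{\theta^k} \geq 2^{- k - 1} \lvert \xi \rvert$ for all $k$, which is incompatible with~\eqref{Eq: Decay}.

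Finally, take $v_{\infty} \in \C^{\infty}_{c , \sigma}(B_2)$ equal to a unit vector $\xi$ on $B_1$, and put $v_N := R_{\Omega}(0) (- \Delta v_{\infty})$. The same compactness argument on $B_2$ gives $v_N \to v_{\infty}$ in $\L^2$. Fix $N$ so large that the claim holds and $[v_N - \xi]_1 < \eta$. Any $v \in \dom(A)$ solves the Stokes system in $B_1 \setminus \cC_N$ with $g = A (v - v_N)$. As $p > 2$, all $v$ in a neighborhood of $v_N$ in $\dom(A)$ satisfy~\eqref{Eq: Almost constant}, and so do not belong to $\dom_*$.
\end{proof}

\begin{proof}[\upshape \bfseries Proof of Theorem~\ref{Thm: Sharpness}]
Take $\Omega$ from Lemma~\ref{Lem: Not dense}. There are a bounded functional $\ell$ on $\dom(A)$ that vanishes on $\dom_*$ and $v_0 \in \dom(A)$ with $\ell(v_0) = 1$. On $I_k := (2^{- k} , 2^{1 - k})$, $k \geq 1$, choose $0 \neq \chi_k \in \C_c^{\infty}(I_k)$ so small that $F_k := \chi_k^{\prime} v_0 + \chi_k A v_0$ has norm at most $2^{- k}$ in $\L^q(I_k ; \L^p)$. On the fixed domain, every solution of $u^{\prime} + A u = F_k$ on $I_k$ is the sum of $\chi_k v_0$ and a real analytic $\dom(A)$-valued function. Hence $\ell(u)$ cannot vanish almost everywhere on $I_k$.

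Now let $b = \eps W$. We claim that for small $\eps > 0$ every solution $u_{\eps} \in \IE_{p,q}(I_k)$ of~\eqref{Eq: Stokes} with $f(t) = F_k(t , \cdot - b(t) e_3)$ has norm at least one. If not, there is a sequence $\eps \to 0$ along which $u_{\eps}$ is bounded and converges weakly in $\W^{1,q}(I_k ; \L^p)$ to some $u$. The translated functions $v_{\eps}$ of Lemma~\ref{Lem: Forced regularity} are bounded in $\L^q(I_k ; \dom(A))$ and satisfy
\begin{align*}
 u_{\eps}^{\prime}(t , \cdot + \eps W(t) e_3) + A v_{\eps}(t) = F_k(t), \qquad \ell(v_{\eps}(t)) = 0 .
\end{align*}
The translations tend to the identity strongly on $\L^{q^{\prime}}(I_k ; \L^{p^{\prime}})$. Thus $v_{\eps} \rightharpoonup u$ in $\L^q(I_k ; \dom(A))$, and in the limit $u^{\prime} + A u = F_k$ and $\ell(u) = 0$. This is impossible.

Choose $0 < \eps_k \leq 2^{- k}$ as in the claim, and let $b$ be continuous on $[0 , 1]$ with $b - \eps_k W$ constant on each $I_k$. Then $b \in \C^{\mu}([0 , 1])$, and $f(t) := \sum_k F_k(t , \cdot - b(t) e_3)$ lies in $\L^q(0 , 1 ; \L^p)$. A solution in $\IE_{p,q}(0 , 1)$ would have norm at least one on every $I_k$, which cannot happen for $q < \infty$.
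\end{proof}

\section{Strong solutions to the Navier--Stokes equations}
\label{Sec: Nonlinear}

Assume~\eqref{Eq: Motion} with $\mu > 3/4$. We use the previous results with $p = 2$ and choose $\kappa$ such that $\beta = \kappa (\mu - 1/2) > 1/4$.

\subsection{Mapping properties of the evolution family}

For $a \in \dom(A_s)$ let $u(t) = U(t , s) a$ solve~\eqref{Eq: Stokes} on $(s , T)$ with $f = 0$ and $u(s) = a$. By the energy identity $U(t , s)$ extends to a contraction, which we define on all of $\L^2$ by composing with $\IP_s$. Taking the supremum in~\eqref{Eq: Volterra} instead of the $\L^q$-norm gives
\begin{align}
\label{Eq: Domain bound}
 \| A_t U(t , s) a \|_2 \lesssim \| A_s a \|_2 .
\end{align}
This holds first for almost every $t$, and then for all $t$ by the continuity of $u$ and of $R_t(0)$. Uniqueness shows $U(t , r) U(r , s) = U(t , s)$.

The function $(r - s) u(r)$ solves~\eqref{Eq: Stokes} with right-hand side $u$ and vanishes at $r = s$. By Theorem~\ref{Thm: Maximal regularity}, $\int_s^t (r - s)^2 \| A_r u(r) \|_2^2 \; \d r \lesssim (t - s) \| a \|_2^2$. Applying~\eqref{Eq: Domain bound} from a suitable $r \in ((s + t) / 2 , t)$ onwards, we find $\| A_t U(t , s) a \|_2 \lesssim (t - s)^{-1} \| a \|_2$. By~\eqref{Eq: Sobolev}, the norm of $U(t , s) : \L^2 \to \H^{\alpha}$ is therefore $\lesssim (t - s)^{- \alpha / 2}$ for $0 \leq \alpha < 3/2$.

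The time-reversed family of domains also satisfies~\eqref{Eq: Motion}. If $z$ solves the corresponding equation $- z^{\prime} + A_r z = 0$ and $u \in \IE_{2,2}(s , t)$ solves~\eqref{Eq: Stokes}, then $\langle u , z \rangle^{\prime} = \langle f , z \rangle$. Hence the transpose of $U(t , s)$ is an evolution operator of the reversed family, and
\begin{align}
\label{Eq: Duhamel}
 u(t) = U(t , s) u(s) + \int_s^t U(t , r) f(r) \; \d r .
\end{align}
By duality and composition, $U(t , s)$ extends to negative Sobolev spaces, with
\begin{align}
\label{Eq: Smoothing}
 \| U(t , s) g \|_{\H^{\alpha}} \lesssim (t - s)^{- (\alpha + \alpha^{\prime}) / 2} \| g \|_{\H^{- \alpha^{\prime}}} \qquad (0 \leq \alpha , \alpha^{\prime} < 3/2).
\end{align}
By interpolation with the continuity in $\L^2$, the map $t \mapsto U(t , s) g$ is continuous into $\H^{\alpha}$ for $t > s$. The exponent $p = 3$ is not covered by Theorem~\ref{Thm: Maximal regularity}, and we reach it by comparison with a frozen semigroup.

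\begin{proposition}
\label{Prop: L3}
For $a \in \L^3_{\sigma}(\Omega_0)$ the function $u(t) := U(t , 0) a$ belongs to $\C([0 , T] ; \L^3)$ and satisfies
\begin{align*}
 \| u(t) \|_3 + t^{1/8} \| u(t) \|_4 + t^{1/2} \| u(t) \|_{\H^1} \lesssim \| a \|_3 .
\end{align*}
The last two terms on the left tend to zero as $t \searrow 0$.
\end{proposition}

\begin{proof}
For $a \in \C^{\infty}_{c , \sigma}(\Omega_0)$ the function $u$ is continuous in $\L^2$ and bounded in $\H^1$ by~\eqref{Eq: Domain bound}. By density it therefore suffices to prove the estimate for such $a$. Put $S_t(r) := \e^{- r A_t} \IP_t$ and $y(t) := S_t(t) a$. By~\eqref{Eq: Resolvent} and~\eqref{Eq: L4}, $y$ satisfies the estimate. For $E := u - y$ we show
\begin{align}
\label{Eq: Error}
 \| E(t) \|_2 + t^{1/2} \| \nabla E(t) \|_2 \lesssim t^{\beta} \| a \|_2 .
\end{align}
This is enough: by the Gagliardo--Nirenberg inequality it gives $\| E(t) \|_3 + t^{1/8} \| E(t) \|_4 \lesssim t^{\beta - 1/4} \| a \|_2$, and $\beta > 1/4$.

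With $s := t / 2$ we have
\begin{align*}
 E(t) = U(t , s) E(s) + E_1 + E_2 , \quad E_1 := (U(t , s) - S_t(s)) y(s), \quad E_2 := S_t(s) (S_s(s) - S_t(s)) a .
\end{align*}
To estimate $E_1$, let $v(r) := U(r , s) y(s)$ for $s \leq r \leq t$. By~\eqref{Eq: Domain bound}, $t^{1/2} \| \nabla v(r) \|_2 + t \| A_r v(r) \|_2 \lesssim \| a \|_2$. For $g \in \dom(A_t)$ put $z(r) := S_t(t - r) g$. Then~\eqref{Eq: Green in time} and~\eqref{Eq: Poincare} yield
\begin{align*}
 \lvert \langle E_1 , g \rangle \rvert &= \bigg\lvert \int_s^t \langle v , A_t z \rangle - \langle A_r v , z \rangle \; \d r \bigg\rvert \\
 &\lesssim t^{- 1/2} \| a \|_2 \int_s^t (t - r)^{\beta - 1/2} \big( \| z(r) \|_2 + (t - r) \| A_t z(r) \|_2 \big) \; \d r .
\end{align*}
The last factor is bounded by a multiple of $\| g \|_2$ and also by a multiple of $(t - r)^{- 1/2} \| A_t^{- 1/2} g \|_2$. Since $\| A_t^{1/2} E_1 \|_2 = \| \nabla E_1 \|_2$, it follows that $E_1$ obeys~\eqref{Eq: Error}.

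For $E_2$, apply~\eqref{Eq: Green in time} to $f = (\Id - \lambda R_s(\lambda)) f_0$ and $g = (\Id - \lambda R_t(\lambda)) g_0$. Its left-hand side becomes $\lvert \langle (R_t(\lambda) - R_s(\lambda)) f_0 , g_0 \rangle \rvert$. Thus $R_t(\lambda) - R_s(\lambda)$ has norm $\lesssim t^{\beta + 1}$ on $\L^2$ for $\lambda \in \Gamma_s$. Integration against $\e^{\lambda s}$ over $\Gamma_s$ shows that $S_t(s) - S_s(s)$ has norm $\lesssim t^{\beta}$. So $E_2$ obeys~\eqref{Eq: Error} as well. We arrive at
\begin{align*}
 \| E(t) \|_2 \leq \| E(t / 2) \|_2 + C t^{\beta} \| a \|_2 , \qquad t^{1/2} \| \nabla E(t) \|_2 \lesssim \| E(t / 2) \|_2 + t^{\beta} \| a \|_2 .
\end{align*}
For small $t$ we have $a \in \C^{\infty}_{c , \sigma}(\Omega_t)$ and hence $\| y(t) - a \|_2 \leq t \| \Delta a \|_2$. Therefore $E(t) \to 0$ in $\L^2$ as $t \searrow 0$. Iterating the first inequality and inserting the result into the second proves~\eqref{Eq: Error}.
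\end{proof}

\subsection{Solvability in the critical space}

We can now follow Kato's scheme~\cite{Kato}.

\begin{proof}[\upshape \bfseries Proof of Theorem~\ref{Thm: Navier-Stokes}]
Put $F := f + \Delta V - \partial_t V \in \L^{\infty}(0 , T ; \L^2)$. For solenoidal fields let
\begin{align*}
 \mathcal{B}(y_1 , y_2)(t) := \int_0^t U(t , s) (y_1(s) \cdot \nabla) y_2(s) \; \d s .
\end{align*}
We solve the equation
\begin{align}
\label{Eq: Mild}
 w(t) = U(t , 0) w_0 + \int_0^t U(t , s) F(s) \; \d s - \mathcal{B}(V + w , V + w)(t)
\end{align}
in the space $Y$ of solenoidal $y \in \C((0 , T_0] ; \H^1)$ for which $t^{1/8} \| y(t) \|_4 + t^{1/2} \| y(t) \|_{\H^1}$ tends to zero as $t \searrow 0$. The norm of $Y$ is the supremum of this expression. For $y_1 , y_2$ in the unit ball of $Y$, the divergence form of the product and the embedding $\L^{4/3} \subset \H^{- 3/4}$ give
\begin{align*}
 \| (y_1(s) \cdot \nabla) y_2(s) \|_{\H^{-1}} \lesssim s^{- 1/4} , \qquad \| (y_1(s) \cdot \nabla) y_2(s) \|_{\H^{- 3/4}} \lesssim s^{- 5/8} .
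\end{align*}
By~\eqref{Eq: Smoothing}, the norms of $\mathcal{B}(y_1 , y_2)(t)$ in $\H^{1/2} \subset \L^3$, in $\H^{3/4} \subset \L^4$, and in $\H^1$ are bounded by multiples of
\begin{align*}
 \int_0^t (t - s)^{- 3/4} s^{- 1/4} \; \d s , \qquad \int_0^t (t - s)^{- 7/8} s^{- 1/4} \; \d s , \qquad \int_0^t (t - s)^{- 7/8} s^{- 5/8} \; \d s ,
\end{align*}
that is, of $1$, $t^{- 1/8}$, and $t^{- 1/2}$. Thus $\mathcal{B} : Y \times Y \to Y$ is bounded uniformly in $T_0$, and $\mathcal{B}(y_1 , y_2)$ is continuous in $\L^3$ with limit zero at $t = 0$. By Proposition~\ref{Prop: L3} and~\eqref{Eq: Smoothing}, the $Y$-norms of $V$ and of the first two terms on the right of~\eqref{Eq: Mild} tend to zero with $T_0$. For $T_0 = T$ they are small if the data are small. The contraction principle yields a solution $w \in Y \cap \C([0 , T_0] ; \L^3)$ with $w(0) = w_0$.

Let $u := V + w$. Away from $t = 0$, the term $(u \cdot \nabla) u$ is bounded in $\L^{3/2} \subset \H^{- 1/2}$. By~\eqref{Eq: Smoothing}, $w$ is then bounded in $\H^{\alpha}$ away from $t = 0$ for every $\alpha < 3/2$. By Sobolev's embedding, $(u \cdot \nabla) u$ is bounded in $\L^2$ there. For $0 < \delta < t$ we have
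\begin{align*}
 w(t) = U(t , \delta) w(\delta) + \int_{\delta}^t U(t , s) \big( F - (u \cdot \nabla) u \big)(s) \; \d s .
\end{align*}
The first term lies in $\IE_{2,q}(\delta^{\prime} , T_0)$ for all $\delta^{\prime} > \delta$. The second lies in $\IE_{2,q}(\delta , T_0)$ by Theorem~\ref{Thm: Maximal regularity} and~\eqref{Eq: Duhamel}. Hence $w$ solves~\eqref{Eq: Stokes} with right-hand side $F - (u \cdot \nabla) u$. De Rham's theorem provides $\pi(t) \in \L^2(\Omega_t)$, so $u$ is a strong solution.

Conversely, let $V + w$ be any solution as in the theorem. Then $w \in \W^{1,q}(\delta , T_0 ; \L^2) \cap \L^q(\delta , T_0 ; \H^{\alpha})$ for all $\delta > 0$, $q < \infty$, and $\alpha < 3/2$. In particular, $w \in \C((0 , T_0] ; \L^4)$, and~\eqref{Eq: Duhamel} applies on $(\delta , t)$. Since $w(\delta) - U(\delta , 0) w_0 \to 0$ in $\L^2$, letting $\delta \to 0$ gives~\eqref{Eq: Mild}. The $\L^4$-estimate for $\mathcal{B}$ above involves only the quantities $\sup_s s^{1/8} \| y_i(s) \|_4$, which are small on short intervals. Two solutions therefore agree near $t = 0$. The same argument, restarted at the end of the maximal interval on which they agree, shows that they agree on $[0 , T_0]$.
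\end{proof}

\end{document}
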